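\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Blowup for Schr\"odinger systems on spheres]
{Blowup for defocusing Schr\"odinger systems of almost linear growth on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the round sphere $S^d$, $d\ge6$, we construct a defocusing, phase invariant Hamiltonian system of finitely many Schr\"odinger equations whose nonlinearity grows more slowly than $|u|^p$ for every $p>1$, and a smooth solution of it which blows up in finite time. Every system in the same class is globally regular on $\R^6$. The proof moves energy through a sequence of highest weight spherical harmonics, using the fact that the eigenvalues of the sphere are the values of a quadratic polynomial.
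\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be the Laplace--Beltrami operator of a $d$-dimensional Riemannian manifold $M$. We give $\C^n$ the real inner product $\langle u,v\rangle=\operatorname{Re}\sum \bar u_av_a$ and consider the system
\begin{equation}\label{nls}
i\partial_tu+\Delta u=\nabla F(u),\qquad u(t,x)\in\C^n,
\end{equation}
where $F\in C^\infty(\C^n)$. We call the potential $F$ \emph{defocusing} if
\begin{equation}\label{defoc}
F\ge0,\qquad F(0)=0,\qquad F(e^{i\sigma}u)=F(u),\quad\sigma\in\R .
\end{equation}
In this case the conserved mass $\int|u|^2$ and energy $\int\frac12|\nabla u|^2+F(u)$ control the $H^1$ norm. If $\nabla F$ grows like $|u|^p$, Euclidean scaling suggests that this should keep smooth solutions smooth when $p<1+\frac4{d-2}$.

The usual tools for proving such statements are Strichartz estimates. On compact manifolds these come with a loss of derivatives, as in the work of Burq, G\'erard and Tzvetkov \cite{BGT04}. Huang and Sogge \cite{HS} recently found the exact loss for spheres and other Zoll manifolds:
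\begin{equation}\label{hs}
\|e^{it\Delta}f\|_{L^q([0,1]\times M)}\lesssim\|f\|_{H^s},\qquad
s>\max\bigl\{\tfrac{d-1}2(\tfrac12-\tfrac1q),\,\tfrac{d-1}2-\tfrac dq,\,\tfrac d2-\tfrac{d+2}q\bigr\}.
\end{equation}
The first exponent is attained by the highest weight harmonics $(x_1+ix_2)^k$, which live in a $k^{-1/2}$ neighborhood of a great circle. When normalized in $H^1$ they have size $k^{(d-5)/4}$, which is unbounded exactly when $d\ge6$. These functions were used in \cite{BGT02} to show that on $S^6$ the flow with nonlinearity $(1+|u|^2)^{(p-1)/2}u$, $1<p\le2$, is not uniformly continuous on bounded subsets of $H^1$. This rules out a contraction argument, but does not say whether the loss in \eqref{hs} can do any harm to an individual smooth solution. The purpose of this paper is to show that it can.

We say that $\nabla F$ has \emph{almost linear growth} if, for every $\e>0$,
\begin{equation}\label{growth}
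|\partial^\beta F(u)|\le C_\e(1+|u|)^{2+\e-|\beta|}\ \text{ if }|\beta|\le2,\qquad
|\partial^\beta F(u)|\le C_\beta\ \text{ if }|\beta|\ge3 .
\end{equation}
Such a system is energy subcritical, and even mass subcritical, in every dimension.

\begin{theorem}\label{main}
Let $d\ge6$. There are an integer $n$, a potential $F\in C^\infty(\C^n)$ satisfying \eqref{defoc} and \eqref{growth}, and a solution $u\in C^\infty([0,1)\times S^d)$ of \eqref{nls} on the round sphere such that
\begin{equation}\label{blow}
\lim_{t\to1}\|u(t)\|_{L^\infty(S^d)}=\infty\quad\text{and}\quad
\lim_{t\to1}\|u(t)\|_{H^s(S^d)}=\infty\ \text{ for every }s>1 .
\end{equation}
\end{theorem}

The range of $s$ is optimal by the conservation laws. The growth condition is optimal on the scale of powers, since for $\e=0$ Gronwall's inequality bounds $\|\partial_tu\|_{L^2}$ and hence $\|u\|_{H^2}$. The next result shows that the geometry is responsible for the blowup.

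\begin{proposition}\label{flat}
If $F$ satisfies \eqref{defoc} and \eqref{growth}, then every solution of \eqref{nls} on $\R^6$ with data in $H^\infty(\R^6)$ is global and remains in $H^\infty$.
\end{proposition}

Let us compare Theorem~\ref{main} with earlier work. For scalar defocusing equations, global regularity is known for all polynomial nonlinearities on compact surfaces and for the cubic one on compact three-manifolds \cite{B04,BGT04}, and up to the quintic power on $S^3$ \cite{BGT05,Herr,PTW}. In the other direction, blowup has been proved for energy \emph{supercritical} equations: by Tao \cite{Tao18} for systems on $\R^d$ with a specially constructed potential, by Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} for certain pure powers on $\R^d$, and in \cite{OAI} for a large power on $\T^{12}$. Tao \cite{Tao16} also constructed blowup for wave systems on $\R^{1+d}$, $d\ge11$, whose nonlinearity has bounded derivatives, through a rapid cascade to high frequencies. That mechanism uses only the high dimension. By Proposition~\ref{flat}, nothing of the kind can account for Theorem~\ref{main} when $d=6$.

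We should be clear about the limits of the theorem. The potential is built for the purpose, the system has many components, and we make no claim of stability. We do not decide whether the scalar equation of \cite{BGT02} can blow up. What the theorem shows is that a proof of its global regularity cannot rest only on the conservation laws, the growth of the nonlinearity and linear estimates, since all of these are available for our system.

We take from \cite{Tao18} the strategy of choosing the solution first and the potential afterwards, and the use of the Nash embedding theorem to meet the resulting constraints. The solution itself is of a different kind. It is not self-similar, but stays close to a sum of linear waves which exchange energy through exact resonances, as in the work of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} on the torus. The arithmetic input is the one behind \eqref{hs}: the eigenvalue $k(k+d-1)$ is quadratic in $k$. By Lagrange interpolation, waves of degrees $k,2k,3k$ are therefore resonant with the wave of degree $\nu k$ for every integer $\nu$. We use this to pass from frequency $k$ to a frequency $\Lambda k$, with $\Lambda$ large, losing only a fixed factor in energy, so that the amplitude is multiplied by about $\Lambda^{(d-5)/4}$. The waves left behind would disturb the later stages. We convert them into harmonics that vanish to high order on the great circle, and this allows finitely many components to be reused indefinitely.

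In Section 2 we reduce Theorem~\ref{main} to the construction of an approximate solution, which is carried out in Section 3. Proposition~\ref{flat} is proved in Section 4.

\section{Proof of Theorem~\ref{main}}

Let $P=i\partial_t+\Delta$ and $Y=[-1,2]\times S^d$. The main step is the following.

\begin{proposition}\label{approx}
Let $d\ge6$. There are a potential $F_0\in C^\infty(\C^{216})$ satisfying \eqref{defoc} and \eqref{growth}, a function $U\in C^\infty([0,1)\times S^d;\C^{216})$ satisfying \eqref{blow}, coordinate projections $\Pi_p$, and functions $U_p,E_p\in C^\infty(Y;\Pi_p\C^{216})$, $p=1,2,\dots$, such that
\begin{enumerate}
\item[(i)] $PU=\nabla F_0(U)+\sum_pE_p$ on $[0,1)\times S^d$;
\item[(ii)] $\Pi_pU=U_p$ on $\supp E_p\cap\{0\le t<1\}$;
\item[(iii)] $\sum_p\|E_p\|_{C^N(Y)}(1+\|U_p\|_{C^N(Y)})^N<\infty$ for every $N$.
\end{enumerate}
\end{proposition}

To remove the errors we shall add components from which $(t,x)$ can be read off. Let $X=\T\times Y$, where $\T=\R/2\pi\mathbb Z$, with points $\zeta=(\sigma,t,x)$. For a function $V$ on $Y$ we write $\tilde V(\zeta)=e^{i\sigma}V(t,x)$.

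\begin{lemma}\label{nash}
Let $\beta$ be a smooth real one-form on $X$ whose coefficients do not depend on $\sigma$. There are $n'$, $W\in C^\infty(Y;\C^{n'})$ and $f\in C^\infty(Y;\R)$ such that $\tilde W$ embeds $X$ in $\C^{n'}\setminus\{0\}$ and
\begin{equation}\label{closed}
\beta+\langle\widetilde{PW},d\tilde W\rangle=df .
\end{equation}
\end{lemma}

\begin{proof}
The form $\mathcal Q(W)=\langle\widetilde{PW},d\tilde W\rangle$ is the sum of the contributions of the components of $W$. We may therefore append components one group at a time, adding their contribution to $\beta$. Start with $(1,t,x_1,\dots,x_{d+1})$, which makes $\tilde W$ an embedding that avoids the origin.

For real $a=a(t)$ and $W=a(t)(x_l+ix_m)$ we have
\[
\mathcal Q(W)=a\dot a\,\bigl(x_l\,dx_m-x_m\,dx_l+(x_l^2+x_m^2)\,d\sigma\bigr)-\tfrac d2\,d|W|^2 .
\]
The forms $x_l\,dx_m-x_m\,dx_l$ span the Killing forms of $S^d$, and they are orthogonal to exact forms. Also $a\dot a$ can be any smooth function $c(t)$, by taking $a=(C+2\int_0^tc)^{1/2}$ with $C$ large. Appending such components, we arrange that the spatial part $\beta_x$ of $\beta$ is orthogonal in $L^2(S^d)$ to all Killing forms, for each $t$.

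For real-valued $W$,
\begin{equation}\label{real}
\mathcal Q(W)=\Delta W\,dW+W\partial_tW\,d\sigma .
\end{equation}
The spatial part of this form is orthogonal to Killing forms, because Killing fields are skew-adjoint and commute with $\Delta$. Taking $W=(C-2\int_0^t\beta_\sigma)^{1/2}$, we arrange in addition that the coefficient $\beta_\sigma$ of $d\sigma$ vanishes.

The operator $\omega\mapsto\dv(\operatorname{sym}\nabla\omega)$ on one-forms of $S^d$ is elliptic and self-adjoint, and its kernel consists of the Killing forms. Hence there are a symmetric spatial tensor $h_{xx}$ and a spatial one-form $h_{xt}$, smooth on $Y$, with
\[
\dv h_{xx}=-\beta_x,\qquad \dv h_{xt}=-\beta_t+\bar\beta_t(t),
\]
where $\bar\beta_t$ is the mean of $\beta_t$ over $S^d$. Adding a large multiple of the round metric to $h_{xx}$, and taking $h_{tt}$ to be a large constant, we obtain a Riemannian metric $h$ on $Y$. By Nash's theorem \cite{Nash}, every smooth compact Riemannian manifold, with or without boundary, has a smooth isometric embedding in some $\R^m$. Compose such an embedding of $(Y,h)$ with the isometric immersion $(s_l)\mapsto(\cos s_l,\sin s_l)$. This gives a real vector-valued $W$ of constant length which induces $h$. By \eqref{real} and the product rule,
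\[
\mathcal Q(W)=\dv h_{xx}+(\dv h_{xt})\,dt-\tfrac12\,d(\operatorname{tr}h_{xx}).
\]
After appending these components, $\beta$ has become $\bar\beta_t(t)\,dt-\frac12d(\operatorname{tr}h_{xx})$, which is exact.
\end{proof}

Throughout the paper we fix $\chi\in C_0^\infty((-1,1))$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$.

\begin{proof}[Proof of Theorem~\ref{main}]
For $u\in\C^{216}$ and $\zeta\in X$ set
\[
F_1(u,\zeta)=\sum_p\chi\bigl(|\Pi_pu-\tilde U_p(\zeta)|^2\bigr)\bigl\langle\tilde E_p(\zeta),\Pi_pu-\tilde U_p(\zeta)\bigr\rangle,
\qquad \beta=\sum_p\langle\tilde E_p,d\tilde U_p\rangle .
\]
By (iii), $\beta$ is smooth on $X$, and $F_1$ is smooth and bounded together with all of its derivatives. By (ii), when $0\le t<1$ and $u=\tilde U(\zeta)$,
\begin{equation}\label{F1}
\nabla_uF_1=\sum_p\tilde E_p,\qquad d_\zeta F_1=-\beta .
\end{equation}

Let $W$ and $f$ be given by Lemma~\ref{nash}. Near $\tilde W(\{0\le t\le1\})$ define $\zeta=\pi(w)$ by letting $\tilde W(\zeta)$ be the point of $\tilde W(X)$ nearest to $w$. Choose a phase invariant $\kappa\in C_0^\infty(\C^{n'}\setminus\{0\})$, $\kappa\ge0$, which is supported where $\pi$ is smooth and equals one near $\tilde W(\{0\le t\le1\})$. Put
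\[
F(u,w)=F_0(u)+\kappa(w)\Bigl[C+f(\zeta)+\bigl\langle\widetilde{PW}(\zeta),w-\tilde W(\zeta)\bigr\rangle+F_1(u,\zeta)\Bigr]_{\zeta=\pi(w)} .
\]
The second term is phase invariant, has bounded derivatives of all orders, and is nonnegative if $C$ is large. So $F$ satisfies \eqref{defoc} and \eqref{growth}. At the point $(U,W)(t,x)$, $0\le t<1$, we have $\nabla_uF=PU$ by (i) and \eqref{F1}, while
\[
\nabla_wF=PW+(d\pi)^{T}\bigl(df-\langle\widetilde{PW},d\tilde W\rangle-\beta\bigr)=PW
\]
by \eqref{closed}. Thus $(U,W)$ solves \eqref{nls}, and it inherits \eqref{blow} from $U$.
\end{proof}

\section{Proof of Proposition~\ref{approx}}

\subsection{Parameters and modes}

Starting from $k_0=2$, define
\[
\Lambda_j=\bigl\lceil\exp\bigl((\log k_j)^{2/3}\bigr)\bigr\rceil,\qquad
L_j=\bigl\lceil(\log k_j)^{1/2}\bigr\rceil,\qquad k_{j+1}=\Lambda_jk_j,
\]
and let
\begin{equation}\label{A}
A_j=10^{-j}k_j^{(d-5)/4}.
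\end{equation}
Only large $j$ will be used, and we usually drop the index $j$. The choices are made so that
\begin{equation}\label{param}
2^j,\ \Lambda,\ L^L=k^{o(1)},\qquad \Lambda^{-L}=O(k^{-\infty}),\qquad L_j\log L_j=o(\log\Lambda_{j-1}).
\end{equation}
We call a family of numbers \emph{moderate} if it is bounded by $k^{o(1)}$ as $j\to\infty$. A family of functions is moderate if each derivative of fixed order, in the indicated variables, has moderate sup norm. We write $O_*(k^{-c})$ for $k^{-c}$ times something moderate.

Write the points of $S^d$ as $x=(z_1,z_2,y)\in\C\times\C\times\R^{d-3}$, and set
\[
\phi_l=\arg z_l,\qquad r=(1-|z_1|^2)^{1/2},\qquad \xi=\sqrt k\,(z_2,y),\qquad q=\sqrt k\,(|z_2|,|y|).
\]
In this section the $L^2$ norm $\|\cdot\|$ and the Hermitian product $(\cdot,\cdot)$, linear in the first entry, refer to the measure $k^{(d-1)/2}dx=d\phi_1\,d\xi$.

A \emph{label} is a quadruple $a=(\nu,\ell,\pm,\tau)$, with $\tau\in\{0,1\}$. We shall use the three sets of $24$ labels
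\begin{align*}
\cB&:\ \nu\in\{1,2,3\},\ \ell\in\{0,1\},\\
\cB'&:\ \nu\in\{\Lambda,2\Lambda,3\Lambda\},\ \ell\in\{0,1\},\\
\cB^*&:\ \nu\in\{1,2,3\},\ \ell\in\{L,L+1\}.
\end{align*}
Let $m=\nu k-\ell$. We define $e_a$ to be the positive multiple, of norm one, of $z_1^mz_2^\ell$ if the sign is $+$ and of its conjugate if the sign is $-$. It is a spherical harmonic of degree $\nu k$, so $-\Delta e_a=\omega_ae_a$ with $\omega_a=\nu k(\nu k+d-1)$, and
\begin{equation}\label{mod}
|e_a|=c_a\,q_1^\ell\,(1-|q|^2/k)^{m/2}.
\end{equation}
Comparison with Gaussian integrals shows that $c_a$ and $c_a^{-1}$ are moderate, and that for $a\in\cB^*$
\begin{equation}\label{Lbd}
\sup|e_a|\le L^{CL},\qquad |e_a|\ge L^{-CL}\ \text{ if }q\in[1,2]^2 .
\end{equation}

The phase of $e^{-i(\omega_a+\tau)t}e_a$ equals
\begin{equation}\label{Theta}
\Theta_a=\theta_0+\nu\theta_\pm+\tbinom\nu2\theta_3\pm\ell\theta_4-\tau t,
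\end{equation}
evaluated at
\begin{equation}\label{theta}
\theta_0=0,\quad\theta_\pm=\pm k\phi_1-k(k+d-1)t,\quad\theta_3=-2k^2t,\quad\theta_4=\phi_2-\phi_1 .
\end{equation}
We shall regard $\theta=(\theta_0,\theta_+,\theta_-,\theta_3,\theta_4)\in\T^5$ as independent variables. The point of \eqref{Theta} is that its coefficients are moderate integers, and are polynomials of degree at most two in $\nu$.

Let $\mathcal V_a$ be the space of functions that are invariant under $O(d-3)$ acting on $y$ and transform like $e_a$ under rotations of $z_1$ and $z_2$. A polynomial in $\mathcal V_a$ has degree at least $\nu k$, with equality only for the multiples of $e_a$. Hence, on $\mathcal V_a$, the operator
\[
H_a=k^{-1}(-\Delta-\omega_a)
\]
has kernel $\C e_a$ and is at least $1$ on its orthogonal complement. Let $\varphi_a=\sqrt\nu\,|\xi|$. We denote by $\cS_a$ the class of families of smooth functions $v(t)\in\mathcal V_a$ such that $\sup_t\|e^{\varphi_a}\partial_t^iH_a^lv\|$ is moderate for all $i,l\ge0$.

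\begin{lemma}\label{lin}
The class $\cS_a$ contains $e_a$, and every $\mathcal V_a$-valued function which is moderate in $(t,\xi)$ and supported in $\{\varphi_a\le5\}$. It is preserved by $g\mapsto H_a^{-1}g^\perp$, where $g^\perp=g-(g,e_a)e_a$. If $v\in\cS_a$, then
\begin{equation}\label{decay}
|\partial_t^i\partial_\xi^\beta v|\le k^{o(1)}e^{-\varphi_a}\qquad\text{for }|\xi|\le(\log k)^2 .
\end{equation}
\end{lemma}

\begin{proof}
On $\mathcal V_a$ we have $H_a=-\sum_{i,l}\partial_{\xi_i}(\delta_{il}-\xi_i\xi_l/k)\partial_{\xi_l}+V_a$, where
\[
V_a=\frac1k\Bigl(\frac{m^2}{1-|\xi|^2/k}-\omega_a\Bigr)\ge\nu\bigl(\tfrac14\varphi_a^2-2\ell-d\bigr).
\]
Since $|\nabla_\xi\varphi_a|^2=\nu$, Agmon's integration by parts \cite{Agmon} gives
\[
\operatorname{Re}(H_av,e^{2\varphi_a}v)\ge\int(V_a-\nu)e^{2\varphi_a}|v|^2 .
\]
Here $V_a-\nu\ge-C\nu L$ everywhere, and $V_a-\nu\ge1$ when $\varphi_a\ge C\sqrt L$. As $\nu Le^{C\sqrt L}$ is moderate, we obtain
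\[
\|e^{\varphi_a}v\|\le\|e^{\varphi_a}H_av\|+k^{o(1)}\|v\| .
\]
This proves the assertions about $e_a$ and $H_a^{-1}$. For $|\xi|\le2(\log k)^2$ the operator $H_a$ is uniformly elliptic with moderate coefficients, which gives the assertion about compactly supported functions. Finally, \eqref{decay} follows from interior elliptic estimates and Sobolev's inequality on balls of radius $\nu^{-1/2}$, on which $\varphi_a$ varies by $O(1)$.
\end{proof}

If $u=e^{-i(\omega_a+\tau)t}v$, then $(P-\tau)u=e^{-i(\omega_a+\tau)t}(i\partial_t-kH_a)v$. Fix an integer $K\ge1$. For $g\in\cS_a$ supported in $0<t<1$, let
\[
T_ag=-i\Bigl(\int_0^t(g,e_a)\,ds\Bigr)e_a-\sum_{l=0}^{K-1}(kH_a)^{-l-1}(i\partial_t)^lg^\perp .
\]
By Lemma~\ref{lin}, $T_ag\in\cS_a$ and the sum over $l$ lies in $k^{-1}\cS_a$. Moreover
\begin{equation}\label{T}
(i\partial_t-kH_a)T_ag-g=-(kH_a)^{-K}(i\partial_t)^Kg^\perp\in k^{-K}\cS_a .
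\end{equation}
Note that $T_ag$ vanishes before $g$ starts to act, and is a constant multiple of $e_a$ after $g$ stops.

\subsection{One cycle}

Split $\C^{216}$ into nine \emph{slots} with $24$ components each, named
\[
R_0,\,S_0,\,D_0,\qquad R_1,\,S_1,\,D_1,\qquad R^*,\,S^*,\,D^* .
\]
In cycle $j$ we write $R,S,D$ for the three slots whose index has the parity of $j$, and $R',S',D'$ for the three of the other parity. The components of the unprimed, primed and starred slots carry the labels in $\cB$, $\cB'$ and $\cB^*$ respectively, so that each component has the same value of $\tau$ in all cycles. We let $a$ stand for a component as well as for its label. The component will have the form $u_a=e^{-i(\omega_a+\tau)t}v_a$ with $v_a\in\cS_a$. When $v_a=be_a$ with $b$ constant, we say that it is \emph{free}, with amplitude $b$ and mass $|b|^2$.

Cycle $j$ occupies the time interval $[1-2^{-j},1-2^{-j-1}]$, which we divide into four equal parts. At its start all components of $R,S,D$ are free with amplitude $1$, and the others are zero. The first three parts are used for the following steps. Each step has a \emph{reference} slot, which changes very little, and some \emph{working} slots, whose masses are changed as prescribed. All other components remain free. The number $\gamma\in(0,1)$ is fixed for the moment.

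\smallskip
\noindent\emph{Step 1.} The reference is $R$ and the working slots are $D,R',S',D'$. The masses in $R',S',D'$ go from $0$ to $(10\Lambda)^{-2}$. Those in $D$ go from $1$ to
\[
\mu_\nu=1-3(10\Lambda)^{-2}\sum_{i=1}^3P_\nu(i\Lambda),
\]
where $P_1,P_2,P_3$ are the Lagrange polynomials for the nodes $1,2,3$. Since $|P_\nu(s)|\le s^2$ for $s\ge3$, we have $|\mu_\nu-1|<\frac12$.

\smallskip
\noindent\emph{Step 2.} The reference is $R$ and the working slots are $S,S^*,D$. The masses go from $1$ to $0$ in $S$ and from $0$ to $1$ in $S^*$, and are unchanged in $D$.

\smallskip
\noindent\emph{Step 3.} The reference is $S^*$ and the working slots are $R,R^*,D,D^*$. The masses in $R$, which will be $1+O_*(k^{-\gamma})$, go to $0$, and those in $R^*$ go from $0$ to $1$. The masses go from $\mu_\nu$ to $0$ in $D$ and from $0$ to $\mu_\nu$ in $D^*$.

\smallskip
Let $\mu_a^-$ and $\mu_a^+$ be the initial and final masses of a working component. In each step we have the resonance relation
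\begin{equation}\label{balance}
\sum_{a\text{ working}}(\mu_a^+-\mu_a^-)\,d\Theta_a=O_*(k^{-\gamma}).
\end{equation}
Indeed, in Step 1 the sum vanishes for each fixed $(\ell,\pm,\tau)$ by Lagrange interpolation. In Steps 2 and 3, replacing $\ell$ by $\ell+L$ changes $d\Theta_a$ by $\pm L\,d\theta_4$, and the two signs cancel. The only error comes from the masses in $R$ in Step 3.

Consider one step, and let $I$ be its open time interval. Put $\delta=\Lambda^{-1/2}$ in Step 1 and $\delta=1$ in Steps 2 and 3, and let
\[
Q=(\delta,2\delta)^2,\qquad\Omega=\{x:q(x)\in Q\},\qquad\mathcal M=\T^5\times I\times Q .
\]
Let $\cK'\subset\cK$ be the closed boxes concentric with $I\times Q$ whose sides are $\frac13$ and $\frac23$ as long. For every reference or working component, $\varphi_a\le5$ on $\Omega$, and by \eqref{mod} both $|e_a|$ and $|e_a|^{-1}$ are moderate functions of $q\in Q$.

On $I\times\Omega$, a function $v\in\cS_a$ can be written as $v=\psi(t,q)\,e_a/|e_a|$. We call $\psi$ its \emph{profile}; it is moderate by \eqref{decay}. We define the \emph{lift} of $v$ to be the function $\hat v=e^{i\Theta_a}\psi(t,q)$ on $\mathcal M$. Thus $e^{-i(\omega_a+\tau)t}v$ is obtained from $\hat v$ by substituting \eqref{theta} and $q=q(x)$. Conversely, by Lemma~\ref{lin}, every moderate $\psi$ supported in $\cK$ is the profile of an element of $\cS_a$ supported in $I\times\Omega$.

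The next lemma realizes the step by means of a potential. In it, $a$ runs over the reference and working components.

\begin{lemma}\label{step}
Fix $\gamma$ and $K$. For all large $j$ there are $v_a,g_a\in\cS_a$, and a phase invariant function $\Phi\ge0$ of the reference and working components, smooth and compactly supported, with the following properties.
\begin{enumerate}
\item[(a)] Near the ends of $I$ the $v_a$ are free, with the given initial amplitudes. The working components end with their prescribed masses, and those that start from zero end with positive amplitude. A reference component with initial amplitude $b_a$ satisfies $v_a-b_ae_a\in k^{-\gamma}\cS_a$.
\item[(b)] In the slots $D,D',D^*$ the function $v_a$ does not depend on $\tau$. At each point of $\mathcal M$, some working component in one of these slots has $|\hat v_a|\ge k^{-o(1)}$.
\item[(c)] The $g_a$ are supported in $I\times\Omega$, and $(i\partial_t-kH_a)v_a-g_a\in k^{-K}\cS_a$.
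\item[(d)] $\nabla\Phi(\hat v)=\hat g$ on $\mathcal M$.
\item[(e)] $|\partial^\beta\Phi|\le k^{2\gamma|\beta|+o(1)}$, and $\supp\Phi$ lies within distance $k^{-2\gamma}$ of $\hat v(\T^5\times\cK)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The working components.} Choose a moderate function $\eta(t)$ increasing from $0$ to $\pi/2$, and a moderate $\varrho(q)\ge0$ with $\int\varrho\,d\phi_1d\xi=1$, so that $\dot\eta\varrho$ is supported in $\cK'$. Put
\[
b_a(t)=e^{i\vartheta_a}\bigl(\mu_a^-\cos^2\eta(t)+\mu_a^+\sin^2\eta(t)\bigr)^{1/2},
\]
where $\vartheta_a$ is the initial phase, taken to be $0$ if $\mu_a^-=0$. This is a moderate function, since either one of $\mu^\pm_a$ is zero or both lie in $[\frac12,2]$. Let $b_a^-$ be its initial value, and define
\[
g_a=i\dot b_a\,\varrho\,e_a/|e_a|^2,\qquad v_a=b_a^-e_a+T_ag_a .
\]
As $(g_a,e_a)=i\dot b_a$, we have $v_a-b_a(t)e_a\in k^{-1}\cS_a$. This and \eqref{T} give (a), (b) and (c) for the working components. Here we use that $D,D',D^*$ never serve as reference, so that their data never depend on $\tau$.

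Let $V$ and $G$ be the vectors formed by the lifts $\hat v_a$ and $\hat g_a$ of the working components. We have
\[
\hat v_a=e^{i\Theta_a}b_a|e_a|+O_*(k^{-1}),\qquad \hat g_a=ie^{i\Theta_a}\dot b_a\varrho/|e_a| .
\]
The phase of $b_a$ is constant, so at leading order only the differential of $\Theta_a$ contributes to $\operatorname{Re}(\overline{\hat g_a}\,d\hat v_a)$. By \eqref{balance}, therefore,
\[
\langle G,dV\rangle=\varrho\,\dot\eta\sin\eta\cos\eta\sum_a(\mu_a^+-\mu_a^-)\,d\Theta_a+O_*(k^{-1})=O_*(k^{-\gamma}).
\]
Choose a moderate $f_0(t,q)\ge0$, supported in $\cK$ and equal to one on $\cK'$, and set
\begin{equation}\label{alpha}
f=k^{-\gamma}f_0,\qquad\alpha=df-\langle G,dV\rangle .
\end{equation}
The one-form $\alpha$ on $\mathcal M$ is $O_*(k^{-\gamma})$ and is supported in $\T^5\times\cK$. Its coefficients do not depend on $\theta$.

\emph{The reference components.} Their initial amplitudes satisfy $|b_a|\in[\frac12,2]$. Let $Z^0=(e^{i\Theta_a}b_a|e_a|):\mathcal M\to\C^{24}$. A point of $\mathcal M$ can be recovered from its image, with moderate losses, by taking quotients of components. Changing $\tau$ gives $e^{-it}$. Increasing $\ell$ by one gives $e^{\pm i\theta_4}$ and $q_1(1-|q|^2/k)^{-1/2}$. Increasing $\nu$ by one gives $e^{i(\theta_\pm+\theta_3)}$, $e^{i(\theta_\pm+2\theta_3)}$ and $(1-|q|^2/k)^{k/2}$. Any component then gives $e^{i\theta_0}$. Consequently
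\begin{equation}\label{lip}
|Z(\zeta)-Z(\zeta')|\ge k^{-o(1)}\operatorname{dist}(\zeta,\zeta'),\qquad\zeta,\zeta'\in\mathcal M,
\end{equation}
holds for $Z=Z^0$, and hence for every $Z=Z^0+O_*(k^{-\gamma})$.

Given $h=(h_a)$ with $h_a\in k^{-\gamma}\cS_a$ supported in $I\times\Omega$, let $Z[h]$ be the lift of $(b_ae_a+T_ah_a)$. Then $Z[h]=Z^0+O_*(k^{-\gamma})$. Writing $Z=Z[h]$ and regarding $\alpha$ as a column vector, define $\mathcal Ph$ by
\begin{equation}\label{P}
\widehat{\mathcal Ph}=dZ\,(dZ^TdZ)^{-1}\alpha .
\end{equation}
The matrix $dZ^TdZ$ does not depend on $\theta$, and its inverse is moderate by \eqref{lip}. So the right side of \eqref{P} is indeed a lift, with profiles that are $O_*(k^{-\gamma})$ and supported in $\cK$. Since $\alpha=O_*(k^{-\gamma})$, we also see that
\[
h_a-h'_a\in k^{-c}\cS_a\ \text{ for all }a\quad\Longrightarrow\quad(\mathcal Ph-\mathcal Ph')_a\in k^{-c-\gamma}\cS_a\ \text{ for all }a .
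\]
Let $h^0=0$ and $h^{i+1}=\mathcal Ph^i$. Then $h_a^{i+1}-h_a^i\in k^{-(i+1)\gamma}\cS_a$ for each fixed $i$. Take $i\ge K/\gamma$ and set
\[
v_a=b_ae_a+T_ah^i_a,\qquad g_a=h^{i+1}_a .
\]
These satisfy (a) and (c). From now on $Z=Z[h^i]$, so that the vector of lifts of these $g_a$ is exactly the right side of \eqref{P}.

\emph{The potential.} The map $Z$ is moderate and satisfies \eqref{lip}. By the inverse function theorem, on a neighborhood of $Z(\T^5\times\cK)$ of radius $k^{-o(1)}$ there is a moderate map $\pi$ into $\mathcal M$ such that $Z(\pi(z))$ is the point of $Z(\mathcal M)$ nearest to $z$. Let $z$ denote the reference variables and $u$ the working ones. With $\zeta=\pi(z)$, define
\[
\Phi(z,u)=\chi\Bigl(k^{4\gamma}\bigl(|z-Z(\zeta)|^2+|u-V(\zeta)|^2\bigr)\Bigr)\Bigl[f(\zeta)+\langle G(\zeta),u-V(\zeta)\rangle\Bigr],
\]
and extend it by zero. This function is smooth and satisfies (e). It is phase invariant because translating $\theta_0$ multiplies $Z,V,G$ by a common phase. It is nonnegative for large $j$, since $f=k^{-\gamma}$ on $\supp G$ while $|\langle G,u-V\rangle|\le k^{-2\gamma+o(1)}$ on the support of the cutoff. Finally, at a point $(Z(\zeta),V(\zeta))$ we have $d\pi=(dZ^TdZ)^{-1}dZ^T$, and so by \eqref{alpha}
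\[
\nabla_u\Phi=G,\qquad\nabla_z\Phi=dZ\,(dZ^TdZ)^{-1}\alpha .
\]
This is (d).
\end{proof}

At the end of Step 3 the slots $R,S,D$ are zero, and the starred slots are free with amplitudes at most $2$ in modulus. The primed slots are free with amplitude $(10\Lambda)^{-1}$. The mode with label $(\nu\Lambda,\ell,\pm,\tau)$ in cycle $j$ is $\Lambda^{(d-1)/4}$ times the mode with label $(\nu,\ell,\pm,\tau)$ in cycle $j+1$, and by \eqref{A}
\begin{equation}\label{match}
A_j(10\Lambda_j)^{-1}\Lambda_j^{(d-1)/4}=A_{j+1}.
\end{equation}
Thus, once cycle $j$ has been multiplied by $A_j$ for every $j$, the primed slots at the end of one cycle are precisely the initial data of the next.

\subsection{Assembling the cycles}

The construction of cycle $j$ does not depend on the choices made in other cycles. For a fixed integer $N\ge2$ we carry it out with $\gamma=1/(4N^2)$ and $K=5N+d$. Each assertion below holds once $j\ge j(N)$. In the end we use the cycles $j\ge j_0=j(2)$, and take $N=N_j$ in cycle $j$, where $N_j\to\infty$ so slowly that $j\ge j(N_j)$.

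By \emph{layer} $j$ we mean the waves of degrees $k_j,2k_j,3k_j$, with the factors $A_{j-1}$ and $A_j$ included as in \eqref{match}. It consists of six \emph{pieces}. Three of them lie in the unstarred slots with the parity of $j$; they are created in cycle $j-1$ and removed in cycle $j$. The other three lie in the starred slots; they are created in cycle $j$ and are free from then on. For $j=j_0$ we continue the first three pieces backward as free waves. Every piece is then a smooth function on $Y$.

Next we localize. Let
\[
\chi_j=\chi\bigl(k_jr^2/(\log k_j)^4\bigr),\qquad\tilde\chi_j=\chi\bigl(k_jr^2/4(\log k_j)^4\bigr).
\]
Multiply each piece of layer $j$ by $\chi_j$. Multiply the starred ones also by $1-\lambda_j(t)\tilde\chi_{j+1}$, where the moderate function $\lambda_j$ increases from $0$ to $1$ during the fourth part of cycle $j$. Call the resulting functions $U_p$, let $\Pi_p$ be the projection onto the slot containing $U_p$, and put $U=\sum_pU_p$ for $0\le t<1$.

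From the end of cycle $j$ on, the starred pieces of layer $j$ vanish near $\supp\chi_{j+1}$, and this set contains the supports of all later layers. The unstarred pieces of layers $j$ and $j+2$ live at different times. Hence different pieces in the same slot have disjoint supports. In each step of cycle $j$, the cutoffs of the reference and working components equal one on $I\times\Omega$, so that $U/A_j$ agrees there, in these slots, with the functions of Lemma~\ref{step}.

The cutoffs produce negligible errors. Where $\chi_j\ne1$ we have $\varphi_a\ge\frac12(\log k_j)^2$ for the modes of layer $j$, so \eqref{decay} gives $O(k_j^{-\infty})$ in every $C^i$ norm. On $\supp\tilde\chi_{j+1}$ we have $|\xi|\le\Lambda_j^{-1/3}$. When $\lambda_j\neq0$ the starred pieces are multiples of the explicit modes $e_a$, which contain the factor $z_2^L$ or its conjugate. By \eqref{param} they too are $O(k_j^{-\infty})$ there in every $C^i$ norm.

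Let $\Phi_{j,1},\Phi_{j,2},\Phi_{j,3}$ be the potentials of the three steps of cycle $j$, regarded as functions on $\C^{216}$, and define
\[
F_0(u)=\tfrac12\sum_a\tau_a|u_a|^2+\sum_{j\ge j_0}\sum_{i=1}^3A_j^2\,\Phi_{j,i}(u/A_j).
\]
By (b), (e) and the choice of $\gamma$, in cycle $j$ we have $|\partial^\beta\Phi_{j,i}|\le k_j^{1/N_j}$ for $|\beta|\le N_j$, and $|u|\ge k_j^{-1/N_j}$ on $\supp\Phi_{j,i}$. This is where the dimension enters: since $d\ge6$, we have $A_j\ge k_j^{1/5}$ for large $j$. Therefore
\[
\bigl|\partial^\beta\bigl(A_j^2\Phi_{j,i}(u/A_j)\bigr)\bigr|\le A_j^{2-|\beta|+o(1)},
\]
and this term is supported where $|u|\ge A_j^{1-o(1)}$. As $A_{j+1}/A_j\to\infty$, the sum is locally finite and $F_0$ satisfies \eqref{growth}. It clearly satisfies \eqref{defoc}.

We must check that each potential acts only when and where it is meant to.

\begin{lemma}\label{loc}
Let $\Phi$, $I$, $\Omega$ belong to a step of cycle $j$. If $0\le t<1$ and $U(t,x)/A_j\in\supp\Phi$, then $(t,x)\in I\times\Omega$.
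\end{lemma}

\begin{proof}
By (e), the reference and working components of $U(t,x)/A_j$ are within $k^{-2\gamma}$ of $\hat v(\theta',t',q')$ for some $\theta'\in\T^5$ and $(t',q')\in\cK$.

By the first part of (b), applied in all cycles, the following holds in the slots $D_0,D_1,D^*$ at every point of $[0,1)\times S^d$: each component of $U$ with $\tau=1$ is exactly $e^{-it}$ times the corresponding one with $\tau=0$. The same is true of $\hat v(\theta',t',q')$, with $t'$ in place of $t$. The second part of (b) now gives $|t-t'|\le k^{-2\gamma+o(1)}$, and so $t\in I$.

The reference components of $\hat v(\theta',t',q')$ have modulus $|b_a||e_a|(q')+O_*(k^{-\gamma})$. This is at least $k^{-o(1)}$, and in Step 3 it is at least $L^{-CL}$ by \eqref{Lbd}. Suppose that $x\notin\supp\chi_j$. In Steps 1 and 2 the reference slot then vanishes at $(t,x)$, which is impossible. In Step 3 it contains at most one earlier piece, whose size after division by $A_j$ is at most
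\[
CL^{CL}A_{j-1}/A_j\le CL^{CL}\Lambda_{j-1}^{-1/4}.
\]
By \eqref{param} this is impossible as well.

Thus $x\in\supp\chi_j$, where the earlier pieces vanish. By (a) and \eqref{decay},
\[
|e_a|(q(x))=|e_a|(q')+O_*(k^{-\gamma})
\]
for all reference components. Taking quotients as in the proof of \eqref{lip}, we find that $|q(x)-q'|\le k^{-\gamma+o(1)}$. Hence $q(x)\in Q$.
\end{proof}

For a piece $U_p$, let $G_p$ be the total forcing applied to it. Its components are $A_je^{-i(\omega_a+\tau)t}g_a$ during each step of a cycle $j$ in which $U_p$ is a reference or working piece, and are zero at other times. By Lemma~\ref{loc} and (d),
\[
\nabla F_0(U)=\tau U+\sum_pG_p\qquad\text{on }[0,1)\times S^d,
\]
where $\tau$ denotes the diagonal matrix with entries $\tau_a$. So (i) holds with
\[
E_p=(P-\tau)U_p-G_p .
\]
Since $\supp E_p\subset\supp U_p$, and pieces in the same slot have disjoint supports, (ii) holds too.

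Each derivative in $(t,x)$ costs at most $k^{2+o(1)}$. By (c), \eqref{decay}, the bounds for the cutoff errors and the choice of $K$, the pieces of layer $j$ therefore satisfy
\[
\|U_p\|_{C^i(Y)}\le k_j^{3i+d},\qquad\|E_p\|_{C^i(Y)}=O(k_j^{-\infty})\qquad(j\to\infty)
\]
for each fixed $i$. This gives (iii).

It remains to verify \eqref{blow}. Let $t$ belong to cycle $j$. During Step 1 the slot $S$ contains just a free piece of layer $j$, and during the rest of the cycle the slot $S'$ contains just a free piece of layer $j+1$. So, for $l=j$ or $l=j+1$, some component of $U(t)$ is a unimodular multiple of $A_l\chi_le_a$, where $e_a$ is the mode of cycle $l$ with $\nu=1$ and $\ell=0$. Evaluating it at $r=0$, and pairing it with $e_a$, we obtain
\[
\|U(t)\|_{L^\infty}\gtrsim A_l,\qquad\|U(t)\|_{H^s}\gtrsim A_lk_l^{s-\frac{d-1}4}=10^{-l}k_l^{s-1}.
\]
By \eqref{param}, both tend to infinity as $t\to1$ if $s>1$. This completes the proof of Proposition~\ref{approx}, and hence that of Theorem~\ref{main}. \qed

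\section{Proof of Proposition~\ref{flat}}

Let $f=\nabla F$, so that $f(0)=0$. Since $H^4(\R^6)\subset L^\infty$, the equation is locally well posed in $H^4$, and higher regularity persists as long as the $H^4$ norm stays bounded. It therefore suffices to bound this norm on a bounded interval of existence $J$.

Write $\|v\|_S=\|v\|_{L^\infty_tL^2_x}+\|v\|_{L^2_tL^3_x}$. The endpoint estimate of Keel and Tao \cite{KT} says that, on any interval $I$ with left endpoint $t_0$,
\[
\|v\|_{S(I)}\lesssim\|v(t_0)\|_{L^2}+\|Pv\|_{L^1_tL^2_x+L^2_tL^{3/2}_x}.
\]
The conservation laws bound $u$ in $L^\infty_tH^1_x\subset L^\infty_tL^3_x$. By \eqref{growth}, $|f'(u)|\lesssim1+|u|^{1/2}$, and $|u|^{1/2}$ is bounded in $L^\infty_tL^6_x$. So the term $f'(u)v$ can be absorbed on intervals of a fixed small length, and solutions of $Pv=f'(u)v+G$ satisfy
\begin{equation}\label{str}
\|v\|_{S(I)}\lesssim\|v(t_0)\|_{L^2}+\|G\|_{L^2_tL^{3/2}_x(I)},\qquad I\subset J .
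\end{equation}
We apply this successively to $v=\nabla^lu$, $1\le l\le4$. All higher derivatives of $f$ are bounded, so $G=G_l$ is dominated by a sum of products $|\nabla^{l_1}u|\cdots|\nabla^{l_m}u|$ with $m\ge2$, $l_i\ge1$ and $\sum l_i=l$.

As $G_1=0$, we get $\nabla u\in S(J)$. By Sobolev's inequality,
\[
\|G_2\|_{L^2_tL^{3/2}_x}\lesssim\|\nabla u\|_{L^2_tL^3_x}\|\nabla^2u\|_{L^\infty_tL^2_x}.
\]
Splitting $J$ into finitely many intervals on which the first factor is small, we obtain $\nabla^2u\in S(J)$. In particular $\nabla u\in L^\infty_tL^3_x\cap L^2_tL^6_x$. Next,
\[
\|G_3\|_{L^2_tL^{3/2}_x}\lesssim\|\nabla u\|_{L^\infty_tL^3_x}\bigl(\|\nabla^2u\|_{L^2_tL^3_x}+\|\nabla u\|_{L^2_tL^6_x}\|\nabla^3u\|_{L^\infty_tL^2_x}\bigr),
\]
and the same argument gives $\nabla^3u\in S(J)$. Thus $\nabla^lu\in L^\infty_tL^{6/l}_x$ for $l=1,2,3$. By H\"older's inequality $G_4\in L^\infty_tL^{3/2}_x$, and \eqref{str} yields $\nabla^4u\in L^\infty_tL^2_x$, as required. \qed

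\end{document}
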